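\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\Chat}{\hat{\C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Eis}{\mathbf{Eis}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Shapes of polyhedra from a Fourier series and a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Thurston's theorem that the flat spheres with prescribed positive curvatures at their cone points form a complex hyperbolic manifold, whose completion is a cone-manifold of finite volume, and of his criterion for the completion to be an orbifold. Parseval's identity gives the signature of the area form. The contraction mapping principle gives an exact model for all collisions of cone points at once. The Schwarz lemma bounds the volume. The description of non-negatively curved triangulations by lattice points follows.
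\end{abstract}

\section*{Introduction}

The surface of a cube is flat except at eight corners, and at each corner a right angle is missing. Every rectangular box has the same property, as do many less regular polyhedra. Up to similarity these surfaces depend on ten real parameters. Thurston \cite{Th} showed that, if corners are allowed to merge, they fill out a quotient of the complex $5$--ball by a discrete group.

In general, call the missing angle at a cone point its \emph{curvature}, and fix curvatures $k_1,\dots,k_n\in(0,2\pi)$ with sum $4\pi$. Let $M$ be the set of Euclidean cone metrics of area $1$ on the sphere, with labelled cone points of these curvatures, up to orientation-preserving isometry. Let $\Sigma$ be the group of permutations of the labels that preserve the curvatures. Then $C=M/\Sigma$ is the space of unlabelled metrics. Here is the main theorem of \cite{Th}, numbered 0.2 there.

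\begin{theorem}[Thurston's theorem]\label{main}
Let $n\ge4$. Then $M$ is a complex hyperbolic manifold of dimension $n-3$ on which $\Sigma$ acts by isometries. The metric completions of $M$ and $C$ are complex hyperbolic cone-manifolds of finite volume. The completion of $C$ is an orbifold, the quotient of $\CH^{n-3}$ by a discrete group, exactly when each pair $i\ne j$ with $k_i+k_j<2\pi$ satisfies one of these conditions:
\begin{description}
\item[(i)] $2\pi-k_i-k_j$ divides $2\pi$;
\item[(ii)] $k_i=k_j$, and $(2\pi-k_i-k_j)/2$ divides $2\pi$.
\end{description}
When $n=4$, read ``$k_i=k_j$'' as ``$k_i=k_j$ or the other two curvatures are equal''.
\end{theorem}

This wording differs from the original in two respects. We use labels in the first assertion, because $C$ can have quotient singularities at symmetric metrics, as noted in \cite{Sch}. The last sentence is a small correction: section \ref{orbifolds} gives an example showing that it is needed.

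There are two established approaches. Thurston's uses geodesic triangulations for coordinates, surgery on the surface for the signature and for collisions, and a study of the cusps for the volume. Schwartz's notes \cite{Sch}, the most accessible account I know, follow this route to the lattices, and deliberately leave cone-manifolds aside. The older approach of Picard, Deligne and Mostow \cite{DM,Mo} uses hypergeometric integrals, and leads to the same geometry \cite{Koj}. In its later forms, collisions are analyzed by blowing up \cite{Lo,CHL} or by splitting logarithmic connections \cite{dBP}; Shen \cite{Sh} treats cone-manifolds in that setting.

We also use the integrals, but we need no surgery, cohomology or blow-ups, and no model of a cusp. Three short arguments do most of the work.
\begin{itemize}
\item The developed cone points are the values of a step function on a circle of length $4\pi$. Area is diagonal in its Fourier coefficients, and only one term is positive.
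\item Near a cluster of cone points, a change of variable removes all the other cone points from the integrand. It is the fixed point of a map that contracts because the cluster has curvature less than $2\pi$.
\item In coordinates given by a shortest spanning tree in the plane, the Schwarz lemma bounds the volume form by an integrable function.
\end{itemize}

Much is borrowed. The integrals and the stable configurations come from \cite{DM}, and the dictionary between metrics and configurations from \cite{Tr,Th}. The orthogonal splitting at a collision and the induction on spherical links in section \ref{orbifolds} are Thurston's ideas, and our curve $p$ is modelled on the boundary of his ``flower'' \cite[section 7]{Th}. Computing area by Fourier series is Hurwitz's method \cite{Hu}; see \cite{Iz,FI,Sa} for related signature computations. Normal forms like Lemma \ref{normal} go back to Kostov \cite{Kos}. Bounding volume by the Schwarz lemma is a standard device in complex geometry \cite{Kob}. I have not found formula \eqref{form} or the contraction argument in the literature.

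Beyond classical analysis, we quote only two textbook facts about orbifolds, stated in section \ref{orbifolds}. The last section deduces Thurston's theorem on triangulations.

\section{Metrics and configurations}

Call $\mu_j=k_j/2\pi$ the \emph{weight} of the label $j$, and write $\mu_I$ and $k_I$ for sums over a set $I$ of labels. The total weight is $2$. For distinct $z_j\in\C$ and $c\ne0$, the multivalued form
\begin{equation}\label{omega}
\omega=c\prod_{j=1}^n(t-z_j)^{-\mu_j}\,dt
\end{equation}
is holomorphic and nonzero at $t=\infty$, and $|\omega|$ is a cone metric on $\Chat$ with curvature $k_j$ at $z_j$. Every cone metric with these curvatures arises in this way: uniformize it, and note that the logarithm of its ratio to $|\omega|$ is bounded and harmonic, hence constant. Thus $M$ is the space of configurations of $n$ distinct points in $\Chat$, modulo M\"obius transformations.

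Now let points coincide. A \emph{cluster} is the set of all labels at one position, possibly a single label. A configuration is \emph{stable} if each cluster has weight less than $1$. There are then at least three clusters, so the M\"obius group acts freely on stable configurations.

It also acts properly. Suppose that $z^m\to z$ and $g_mz^m\to z'$, where $z$ is stable and $g_m$ leaves every compact set. A subsequence of $g_m$ converges to a constant, locally uniformly off one point. The labels that $z$ does not place at that point have weight more than $1$ and coincide in $z'$, so $z'$ is not stable.

The stable configurations modulo M\"obius transformations therefore form a complex manifold $\bar M$, in which $M$ is open, dense and connected. We will see that it is the completion of $M$. Put $\bar C=\bar M/\Sigma$.

Let $P\subset\C^*\times\C^n$ be the set of parameters $(c,z)$ with $z$ stable, and $P^\circ$ the subset where the $z_j$ are distinct. M\"obius transformations near the identity act locally on $P$ by transporting $\omega$. The area of $|\omega|$ is continuous on $P$: near a cluster $I$ its density is at most a constant times $\sum_{i\in I}|t-z_i|^{-2\mu_I}$, and these functions are uniformly integrable.

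\section{The area form}\label{areaform}

In this section we allow $n=3$. Divide the circle $\R/4\pi\Z$, starting at $0$, into consecutive intervals of lengths $k_1,\dots,k_n$. Regard $x\in\C^n$ as the function equal to $x_j$ on the $j$th interval, with Fourier coefficients
\[
\hat x(\nu)=\frac1{4\pi}\int_0^{4\pi}x(s)e^{-\ii\nu s}\,ds,\qquad \nu\in\tfrac12\Z .
\]
Let $V$ be the space of these step functions with $\hat x(1)=0$, modulo constants. The integral of $e^{-\ii s}$ over an interval shorter than $2\pi$ is nonzero, so $\dim V=n-2$.

Consider a continuous solution $p$ of
\begin{equation}\label{ode}
p'=\ii(p-x),\qquad\text{that is,}\qquad (e^{-\ii s}p)'=-\ii e^{-\ii s}x .
\end{equation}
During the $j$th interval, $p$ turns through the angle $k_j$ about $x_j$. It closes up if and only if $\hat x(1)=0$, and then $\hat x(\nu)=(1-\nu)\hat p(\nu)$. We define a form on $V$ by the first equality below; the second is Parseval's identity:
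\begin{equation}\label{form}
\ip xy=\frac1{2\ii}\int_0^{4\pi}\bar y\,dp
=2\pi\sum_{\nu\ne1}\frac{\nu}{1-\nu}\,\hat x(\nu)\overline{\hat y(\nu)} .
\end{equation}
The sum shows that the form is well defined and Hermitian.

Given a point of $P^\circ$, choose a \emph{star}: a system of smooth arcs from a nonsingular base point $o$ to the $z_j$, disjoint except at $o$. Cutting along the star leaves a disk. Number the arcs in the order in which the positively oriented boundary meets them. Let $F$ be a primitive of a branch of $\omega$ on the disk, and let
\[
p_0,\ x_1,\ p_1,\ x_2,\ \dots,\ x_n,\ p_n=p_0
\]
be its values at the successive boundary points $o,z_1,o,z_2,\dots,z_n,o$. We call $x$ the \emph{period vector}. Termwise integration near $z_j$ gives
\begin{equation}\label{local}
F=x_j+(t-z_j)^{1-\mu_j}h_j(t),\qquad h_j(z_j)\ne0,
\end{equation}
with $h_j$ holomorphic in $t$ and the parameters. In particular $x$ depends holomorphically on the parameters, when the star is moved along with them.

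\begin{proposition}[Area has one positive direction]\label{signature}
The period vector lies in $V$, and $\ip xx$ is the area of $|\omega|$. The form \eqref{form} has signature $(1,n-3)$.
\end{proposition}

\begin{proof}
By \eqref{local}, the values of $F-x_j$ on the second side of the $j$th cut are $e^{\ii k_j}$ times those on the first. So the solution of \eqref{ode} starting at $p_0$ visits $p_1,\dots,p_n=p_0$, and $x\in V$. Also the integrals of $(\bar F-\bar x_j)\,dF$ along the two sides cancel. By Green's formula the area is
\[
\frac1{2\ii}\oint\bar F\,dF=\frac1{2\ii}\sum_j\bar x_j(p_j-p_{j-1})=\ip xx .
\]
The coefficient $\nu/(1-\nu)$ is negative except for $\nu=0$ and $\nu=1/2$. Hence the form is negative definite on the subspace $\hat x(1/2)=0$ of $V$, which has codimension at most one. It is positive on a period vector.
\end{proof}

Different stars may order the labels differently. We identify each resulting space $V$ with $\C^{1,n-3}$, whose positive lines form $\CH^{n-3}$.

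\begin{proposition}[Periods are coordinates]\label{charts}
Each local period map $x\colon P^\circ\to V$ is a submersion, and the kernel of its derivative is the tangent space to the M\"obius orbit. Changing the star or the branch of $\omega$ changes $x$ by a constant unitary map.
\end{proposition}

\begin{proof}
The monodromy of $F$ is generated by rotations through the angles $k_j$ about the points $x_j$. So every branch of $F$ has the form
\begin{equation}\label{branch}
\lambda F+\textstyle\sum_j\lambda_jx_j ,
\end{equation}
with coefficients independent of the parameters.

Let a dot denote differentiation along a vector in the kernel. After adjusting the constant of integration, all $\dot x_j$ vanish. By \eqref{branch} the vector field $Y=(\dot F/F')\,\partial/\partial t$ is then single-valued. It is holomorphic at each $z_j$ by \eqref{local}, and elsewhere because $dF\neq0$. Thus $Y$ is an infinitesimal M\"obius transformation, and $\dot\omega=d(\omega(Y))$ is the Lie derivative of $\omega$ along it. Since $\dot\omega/\omega=\dot c/c+\sum\mu_j\dot z_j/(t-z_j)$ determines our vector, that vector is tangent to the orbit. Conversely, periods are constant along orbits. The rank is therefore $(n+1)-3=\dim V$.

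By \eqref{branch} again, any other period vector is a constant linear function of $x$. This linear map preserves $\ip xx$ on an open set, so it is unitary.
\end{proof}

Since $x$ is proportional to $c$, the maps $[x]$ are charts for a complex hyperbolic structure on $M$, and $\Sigma$ preserves it. It is the structure of \cite{Th}: the coordinates used there are edge vectors of geodesic triangulations, which are linear in $x$ by \eqref{branch}, and the form used there is the area.

Call a complex submanifold $\Omega\subset P$ of dimension $n-2$ a \emph{slice} if it is transverse to the M\"obius orbits. The maps $x$ are charts on $\Omega\cap P^\circ$, with unitary transition maps.

\section{Collisions}

Fix a point $a\in P$, and let $b_I$ be the position of its cluster $I$. Let $W\subset\Sigma$ be the subgroup preserving each cluster.

\begin{lemma}[A cluster can be isolated]\label{normal}
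There is an arbitrarily small disk $D_I$ centered at $b_I$ with the following property. For parameters near $a$, there is an injective holomorphic map $\phi_I\colon D_I\to\C$ such that
\[
\omega=\phi_I^*\Bigl(\prod_{i\in I}(\zeta-w_i)^{-\mu_i}\,d\zeta\Bigr),
\qquad w_i=\phi_I(z_i),\qquad \sum_{i\in I}w_i=0 .
\]
The map $\phi_I$ depends holomorphically on the parameters, and is unchanged when they are permuted by $W$.
\end{lemma}

\begin{proof}
Near $b_I$ write $\omega=u\prod_{i\in I}(t-z_i)^{-\mu_i}dt$, where $u$ is holomorphic and nonzero. Multiplying $\phi_I$ by $\lambda$ multiplies the pullback by $\lambda^{1-\mu_I}$, so we may assume that $u(b_I)=1$ at $a$. In terms of $f=\phi_I'$ we have $\phi_I(t)-w_i=(t-z_i)A_if(t)$, where
\[
A_if(t)=\int_0^1f\bigl(z_i+\tau(t-z_i)\bigr)\,d\tau .
\]
So the equation to be solved is
\begin{equation}\label{fixed}
f=u\prod_{i\in I}(A_if)^{\mu_i}.
\end{equation}
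At $(1,\dots,1)$, the absolute values of the partial derivatives of $\prod\alpha_i^{\mu_i}$ add up to $\mu_I<1$. On some polydisk $|\alpha_i-1|\le\delta<1$, this function therefore has Lipschitz constant $\kappa<1$ for the maximum norm. Choose $\eta>0$ with $\eta+(1+\eta)\kappa\delta\le\delta$. Choose $D_I$, and a $W$--invariant neighborhood $U$ of $a$ on which $z_i\in D_I$ for $i\in I$, so that $|u-1|\le\eta$ on $D_I\times U$.

Consider the holomorphic functions on $D_I\times U$ with $|f-1|\le\delta$. Averaging fixes constants and does not increase the supremum norm. So the right side of \eqref{fixed} maps this complete metric space to itself, with Lipschitz constant $(1+\eta)\kappa<1$. Its fixed point $f$ is unique, hence $W$--invariant. As $\operatorname{Re}f>0$ and $D_I$ is convex, a primitive of $f$ is injective. Choose the additive constant to make $\sum w_i=0$.
\end{proof}

Taken together, the $w_i$ give a point of the vector space
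\[
K=\Bigl\{w\in\C^n:\ \sum_{i\in I}w_i=0\text{ for each cluster }I\Bigr\}.
\]
Let $K^\circ$ be the subset where the coordinates within each cluster are distinct. Define \emph{dilation} by $\lambda\ge0$ to multiply $w_i$ by $\lambda^{1/(1-\mu_I)}$ for $i\in I$.

\begin{proposition}[Collisions split off]\label{split}
Let $\Omega$ be a $W$--invariant slice through $a$. There are
\begin{itemize}
\item an orthogonal splitting $V=E\oplus N$, with $N$ negative definite, and a positive vector $v\in E$;
\item an atlas of charts $\xi$ from $K^\circ$ to $N$, with unitary transition maps, in which dilation is scalar multiplication;
\item a biholomorphism $(y,w)$ from a neighborhood of $a$ in $\Omega$ to a neighborhood of $(v,0)$ in $E\times K$,
\end{itemize}
such that the maps $y+\xi(w)$ are period charts. The group $W$ fixes $y$ and permutes the $w_i$. Within a cluster, $z_i=z_j$ if and only if $w_i=w_j$.
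\end{proposition}

\begin{proof}
Choose a star for the points $b_I$, and take the disks $D_I$ so small that each meets it only in a final segment of its own arc. For points of $P^\circ$ near $a$, use stars whose arcs to the cluster $I$ run side by side along the arc to $b_I$ until they enter $D_I$, and then stay there. The labels of $I$ then occupy one interval $J_I$ of $\R/4\pi\Z$, of length $k_I<2\pi$.

Let $E\subset V$ consist of the functions constant on each $J_I$. This is the space of section \ref{areaform} for the curvatures $k_I$. By Proposition \ref{signature}, $N=E^\perp$ is a negative definite complement. Write $x=y+\xi$, where $y$ takes on $J_I$ the constant value $y_I$ determined by
\[
\int_{J_I}(x-y_I)e^{-\ii s}\,ds=0 .
\]
Then $\xi\in V$ and $y\in E$. The solution of \eqref{ode} for $\xi$ that starts at $0$ vanishes at the ends of every $J_I$, so $\xi\in N$ by the integral in \eqref{form}.

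\emph{The part $y$ extends over the collisions.} If $J_I=[s_0,s_1]$, then \eqref{ode} gives
\[
p(s_1)-y_I=e^{\ii k_I}\bigl(p(s_0)-y_I\bigr),
\]
which determines $y_I$ from $p(s_0)$ and $p(s_1)$. The difference $p(s_1)-p(s_0)$ is the integral of $\omega$ along a fixed loop from $o$ around $D_I$. So $y$ is single-valued and holomorphic on a full neighborhood of $a$ in $P$. On the submanifold $P_a$ where each cluster stays together, the same equation shows that $y$ is the period vector for the curvatures $k_I$. Put $v=y(a)$.

\emph{The pair $(y,w)$ is a coordinate system.} Within a cluster, $w_i-w_j$ is $z_i-z_j$ times a nonvanishing holomorphic function. So at $a$ the kernel of $dw$ is the tangent space of $P_a$. By Proposition \ref{charts} for the curvatures $k_I$, the kernel of $dy$ on that space is tangent to the M\"obius orbit. Hence $(dy,dw)$ is injective on the tangent space of $\Omega$. If there are $m$ clusters, then $\dim E+\dim K=(m-2)+(n-m)=\dim\Omega$.

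\emph{The part $\xi$ depends only on $w$.} It is a linear function of the differences within clusters, and by Lemma \ref{normal}
\begin{equation}\label{inner}
x_i-x_j=\int_{w_j}^{w_i}\prod_{l\in I}(\zeta-w_l)^{-\mu_l}\,d\zeta\qquad(i,j\in I).
\end{equation}
As $y+\xi(w)$ is a chart, so is $\xi$. Two choices of arcs inside the disks give unitarily related period maps with the same $y$, so the two maps $\xi$ are unitarily related. Finally, dilation by $\lambda$ multiplies \eqref{inner} by $\lambda$, and so spreads the atlas from a neighborhood of $0$ over all of $K^\circ$.

The last two assertions follow from Lemma \ref{normal} and the loop integrals for $y$.
\end{proof}

A suitable slice always exists. Choose three clusters, and require the centroid of each to stay where it is at $a$. This is transverse to the orbits near $a$, because a M\"obius vector field with three zeros vanishes. We use this slice from now on, and call $K$ with its atlas a \emph{collision cone}.

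\begin{corollary}[Collision cones split in turn]\label{again}
The norm $|w|=\sqrt{-\ip\xi\xi}$ extends continuously to $K$ and vanishes only at $0$. Near any $q\ne0$, the cone $K$ is isomorphic to an open set in $E'\times K'$, with $q\in E'\times\{0\}$, where $E'$ is a subspace of $N$ and $K'$ is a collision cone of smaller dimension. The stabilizer of $q$ in $W$ is the group $W'$ belonging to $K'$, and it acts on the second factor only.
\end{corollary}

\begin{proof}
Near $0$, $|w|^2$ is the area at $(v,0)$ minus the area at $(v,w)$, which is continuous. Dilation gives continuity everywhere.

Dilate $q$ close to $0$, and apply the proposition at the point $(v,q)$ of the same slice. Its clusters are given by the coincidences in $q$, so they strictly refine those of $a$, and its group $W'$ is the stabilizer of $q$. With stars adapted to both points we get coordinates in $E''\times K'$, where $E''\supset E$, and $y$ is the orthogonal projection of the first coordinate to $E$. The fiber $y=v$ is therefore $(v+E')\times K'$, where $E'=E''\cap N$.

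Nearby dilates of $q$ have the same coincidences as $q$, so they lie in $E'\times\{0\}$. The norm has at most one zero there. If $|q|$ were $0$, it would vanish on all these dilates.
\end{proof}

\section{The completion}

We recall Thurston's inductive definition. Let $G$ be a group of isometries of a Riemannian manifold $X$. Consider Hausdorff spaces with an $(X,G)$--structure on a dense open set; isomorphisms are homeomorphisms that respect the structures on dense open sets. In dimension $1$, an \emph{$(X,G)$--cone-manifold} is an $(X,G)$--manifold. In higher dimensions, each point must have a neighborhood isomorphic to a cone on a compact connected $(X_b,G_b)$--cone-manifold $S$, its \emph{link}. Here $X_b$ is the unit tangent sphere at some $b\in X$, and $G_b$ is the stabilizer. The cone is $S\times[0,\epsilon)$ with $S\times\{0\}$ collapsed, and each chart $\chi$ of $S$ gives it a chart $(u,r)\mapsto\exp_b(r\chi(u))$.

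\begin{lemma}[Links are cone-manifolds]\label{links}
Let $T=R\times K$ have real dimension at least $2$, where $R$ is a real Euclidean vector space and $K$ is a collision cone. Its unit sphere $S(T)$ is a compact connected cone-manifold, modelled on the round sphere with any orthogonal group containing the transition maps of $T$.
\end{lemma}

\begin{proof}
The norm on $T$ is continuous, homogeneous under dilation and positive off $0$, so $S(T)$ is homeomorphic to a sphere. The charts cover the complement of finitely many subspaces of real codimension $2$. So if $\dim T=2$, they cover $S(T)$.

Otherwise take $q\in S(T)$. By Corollary \ref{again} (or trivially, if $q\in R\times\{0\}$), we can identify $T$ near $q$ with a product $R'\times K'$ near $(e,0)$, where $|e|=1$. Put $T'=(R'\cap e^\perp)\times K'$. Its transition maps fix $e$, and
\[
(u,r)\longmapsto(\cos r)\,e+(\sin r)\,u
\]
identifies a cone on $S(T')$ with a neighborhood of $q$ in $S(T)$. Since $\dim T'=\dim T-1$, induction finishes the proof.
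\end{proof}

\begin{proposition}[Stable configurations form a cone-manifold]\label{cone}
The spaces $\bar M$ and $\bar C$ are complex hyperbolic cone-manifolds.
\end{proposition}

\begin{proof}
Represent a point of $\bar M$ by $a\in P$ of area $1$, and apply Proposition \ref{split}. The slice leaves $c$ free, and $y$ is proportional to $c$. So each nearby point of $\bar M$ has exactly one representative in $\Omega$ near $a$ with $\ip yv=1$. This identifies a neighborhood in $\bar M$ with a neighborhood of $0$ in
\begin{equation}\label{tangent}
T=(E\cap v^\perp)\times K .
\end{equation}
The charts of $M$ become the charts of $T$, followed by the map $u\mapsto[v+u]$ from the unit ball of $v^\perp$ to $\CH^{n-3}$. This map is the usual ball model, in which radii are geodesics and the distance from the center is $r=\operatorname{artanh}|u|$. So our point has a neighborhood that is a cone on $S(T)$, and Lemma \ref{links} applies.

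The quotient of an oriented cone-manifold by a finite group of orientation-preserving automorphisms is again one. This is clear in dimension $1$, and follows by induction, because the new links are the old links divided by stabilizers. This takes care of $\bar C$.
\end{proof}

\begin{proposition}[Nothing else is at finite distance]\label{complete}
The metric completions of $M$ and $C$ are $\bar M$ and $\bar C$.
\end{proposition}

\begin{proof}
Take a compact cone neighborhood $\{r\le\epsilon\}$ of a point of $\bar M$. Along a path in its regular part, $r$ changes by at most the length. Conversely, two regular points $u,u'$ are at distance at most $r(u)+r(u')$. Indeed the regular part of $T$ is connected, so we can go inward along one radius, cross over by an arbitrarily small dilate of a fixed path, and come out along the other. Thus the apex is a point of the completion, and the sets $\{r<\epsilon'\}$ meet $M$ in the metric balls about it. So $\bar M$ embeds in the completion.

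Suppose some point is missed. Then there is a half-open path $\gamma$ of finite length in $M$ whose end has no accumulation point in $\bar M$. Put $z_n=\infty$. For each set $I\not\ni n$ of weight exactly $1$, let $\rho_I$ be the diameter of $\{z_i:i\in I\}$ divided by its distance from the other finite points. We claim that some $\rho_I$ tends to $0$ along $\gamma$.

Take a sequence running out along $\gamma$. Normalize each term so that the unit disk is a smallest closed disk containing weight at least $1$, and pass to a subsequence converging in $\Chat^n$. In the limit each finite point has weight less than $1$, and $\infty$ has weight at most $1$. The limit is not stable, so $\infty$ has weight exactly $1$, and the remaining labels form a set $I$ with $\rho_I\to0$. Hence $\min_I\rho_I\to0$ along $\gamma$.

The claim now follows from connectedness, since the open sets $\{\rho_I<1\}$ are disjoint. To see this, note that different sets $I,I'$ must overlap, and neither contains the other. For $i\in I\cap I'$, $j\in I\setminus I'$ and $l\in I'\setminus I$, the conditions $\rho_I<1$ and $\rho_{I'}<1$ would give $|z_i-z_j|<|z_i-z_l|<|z_i-z_j|$.

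When $\rho_I<1$, a round annulus with ratio of radii $1/\rho_I$ separates $I$ from the other labels. Normalize the area to $1$, and let $\ell$ be the integral of $\omega$ around the annulus, on which $\omega$ is single-valued because $\mu_I=1$. Every concentric circle in the annulus has length at least $|\ell|$. Applying Cauchy--Schwarz on each circle and integrating gives
\[
\frac{|\ell|^2}{2\pi}\log\frac1{\rho_I}\le1 .
\]
So $\ell\to0$ along $\gamma$.

On the other hand, base a star on one of these circles, with the arcs to $I$ inside it and the others outside. Then $I$ occupies $[0,2\pi]$. The characteristic function $e$ of this interval is a nonzero element of $V$, and \eqref{form} gives
\[
2\ii\ip xe=p(2\pi)-p(0)=\pm\ell .
\]
Likewise $\ip ee=0$, since for $x=e$ the curve $p$ makes one full turn about $1$. Thus $\log|\ell|$ is locally a Busemann function on $\CH^{n-3}$; it is finite and its gradient has length $1$. It cannot tend to $-\infty$ along a path of finite length.

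So $\bar M$ is the completion of $M$. Dividing by the finite group $\Sigma$ gives the statement for $C$.
\end{proof}

\section{Orbifolds}\label{orbifolds}

Let $G$ be a transitive group of isometries of a connected Riemannian manifold $X$. An \emph{$(X,G)$--orbifold} is locally modelled on quotients of $X$ by finite subgroups of $G$. We use two standard facts; see \cite[chapter III.$\mathcal G$]{BH} or \cite[chapter 13]{Ra}.
\begin{description}
\item[(A)] Automorphisms of an $(X,G)$--orbifold lift locally to its charts, so its quotient by a finite group of automorphisms is an $(X,G)$--orbifold.
\item[(B)] If $X$ is simply connected, a complete connected $(X,G)$--orbifold is $X/\Gamma$ for a discrete subgroup $\Gamma\subset G$.
\end{description}

For a pair with $k_i+k_j<2\pi$, put $\theta_{ij}=(2\pi-k_i-k_j)/2$ if $k_i=k_j$, or if $n=4$ and the other two curvatures are equal. Otherwise put $\theta_{ij}=2\pi-k_i-k_j$. If an angle divides $2\pi$ then so does its half. So the condition in Theorem \ref{main} says that every $\theta_{ij}$ divides $2\pi$.

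\begin{proposition}[Pairs decide]\label{criterion}
The space $\bar C$ is the quotient of $\CH^{n-3}$ by a discrete group if and only if every $\theta_{ij}$ divides $2\pi$.
\end{proposition}

\begin{proof}
First take a point of $\bar M$ where only $z_i$ and $z_j$ coincide. By \eqref{inner}, $\xi$ is a constant times $(w_i-w_j)^{1-\mu_i-\mu_j}$, so $K$ is a plane cone of angle $2\pi-k_i-k_j$. If $k_i=k_j$ then $W$ halves this angle, and otherwise $W$ is trivial.

Place the double point at $\infty$. A permutation fixing our point of $\bar M$ is induced by a similarity that permutes the other $n-2$ points. If $n\ge5$, choose these points with all mutual distances different. The similarity must then be the identity, so the stabilizer in $\Sigma$ is $W$. If $n=4$, the other two labels $l,m$ can also be exchanged. As $(ij)(lm)$ preserves cross-ratios, $(lm)$ and $(ij)$ act as the same involution of $M$, and the angle is halved if either belongs to $\Sigma$.

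In all cases, by \eqref{tangent}, small balls about this point of $\bar C$ have $\theta_{ij}/2\pi$ times the volume of balls of equal radius in $\CH^{n-3}$. In a quotient by a discrete group, this ratio is the reciprocal of the order of a stabilizer. So the condition is necessary.

Now assume the condition. By (B) and Proposition \ref{complete}, it is enough to show that $\bar C$ is an orbifold locally. For $n=4$ we have just described every point of $\bar C\setminus C$, and there is nothing more to prove.

For $n\ge5$, we show by induction on $m=\dim_\C K$ that $K/W$ is the quotient of $\C^m$ by a finite unitary group. For $m=0$ this is trivial, and for $m=1$ it is the hypothesis. For $m\ge2$, Corollary \ref{again} and induction show that $S(K)/W$ is a compact connected $(S^{2m-1},U(m))$--orbifold. The model sphere is simply connected, so by (B) this orbifold is its quotient by a finite unitary group. Dilation extends the identification to $K/W$.

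By \eqref{tangent}, each point of $\bar M$ now has a neighborhood whose quotient by $W$ is an orbifold. The stabilizer of the point in $\Sigma$ permutes the clusters, so it contains $W$ as a normal subgroup. By (A), $\bar C$ is an orbifold.
\end{proof}

For example, take the curvatures $(\pi/21,\,13\pi/21,\,5\pi/3,\,5\pi/3)$. The possible collisions have $\theta_{12}=2\pi/3$ and $\theta_{13}=\theta_{14}=2\pi/7$, so $\bar C$ is an orbifold. Yet $k_1\ne k_2$, and $2\pi-k_1-k_2=4\pi/3$ does not divide $2\pi$. This is why $n=4$ needs its own clause.

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{charts}, \ref{cone}, \ref{complete} and \ref{criterion} give everything except the finiteness of the volume of $M$.

Put $z_n=\infty$ and $d=n-3$. Join the other points by a shortest spanning tree, for the ordinary metric of the plane, and list its edge vectors so that $|e_0|\ge\dots\ge|e_d|$. There are finitely many labelled trees with ordered, directed edges. So we may fix one, and bound the volume of the part of $M$ where it occurs. The ratios $\tau_j=e_j/e_{j-1}$, for $1\le j\le d$, embed $M$ as an open subset of $\C^d$, and on the part in question $0<|\tau_j|\le1$.

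Move one coordinate $\tau_j$ by less than $1/n$, keeping it nonzero. This multiplies $e_j,\dots,e_d$ by a common nonzero factor, and changes each of them by less than $|e_{j-1}|/n$. No two points collide. Indeed, if the path between them in the tree uses only these edges, their difference is multiplied by the same factor. If it uses an earlier edge, they were at least $|e_{j-1}|$ apart, since the tree was shortest, and their difference changes by less than that.

We thus have a holomorphic map from the domain $\{\tau\ne0:|\tau-\tau_j|<1/n\}$ to $M$. It develops to a holomorphic map from the universal cover of the domain to the ball. By the Schwarz lemma, the length of $\partial/\partial\tau_j$ is at most the hyperbolic density of the domain at $\tau_j$. If $|\tau_j|<1/(4n)$, the domain contains the punctured disk $0<|\tau|<1/(2n)$. Otherwise it contains the disk of radius $1/(4n)$ about $\tau_j$. In both cases
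\[
\Bigl\|\frac{\partial}{\partial\tau_j}\Bigr\|\le\frac{c_n}{|\tau_j|\log(2/|\tau_j|)},
\]
where $c_n$ depends only on $n$. The volume density is the determinant of the Hermitian Gram matrix of these vectors, so it is at most the product of their squared lengths. The square of the right side is integrable over the unit disk. Hence the volume is finite.
\end{proof}

\section{Triangulations of the sphere}

We finish by deducing Theorem 0.1 of \cite{Th}. As there, a triangulation is any gluing of triangles along pairs of edges. We count triangulations up to orientation-preserving isomorphism.

\begin{corollary}[Triangulations are orbits of lattice vectors]
There are a lattice $L\subset\C^{1,9}$ and a unitary group $\Gamma$ preserving it, with $\CH^9/\Gamma$ of finite volume, such that the triangulations of the sphere with at most six triangles at each vertex correspond bijectively to the $\Gamma$--orbits of positive vectors in $L$. The number of triangles is the square norm of the vector.
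\end{corollary}

\begin{proof}
Take $n=12$ and all $k_j=\pi/3$, so that every $\theta_{ij}$ is $2\pi/3$. Let $\Eis=\Z[e^{\pi\ii/3}]$, and let $L\subset V$ consist of the classes of $\Eis$--valued step functions. The equation $\hat x(1)=0$ reads $\sum e^{-\pi\ii j/3}x_j=0$, so $L\cong\Eis^{10}$ is a lattice. The coefficients in \eqref{branch} lie in $\Eis$, so changes of star and of branch preserve $L$.

The differential $\omega^6$ is single-valued. Let $Q$ be the space of these differentials, for stable configurations and area $1$, modulo M\"obius transformations. It is the quotient by $\Sigma$ of a circle bundle over $\bar M$. We showed that each $K/W$ is a quotient of $N$ by a finite unitary group. So by Proposition \ref{split} and (A), $Q$ is an orbifold modelled on $X=\{x\in V:\ip xx=1\}$. The unitary group is transitive on $X$ and preserves a Riemannian metric for which $X\to\CH^9$ is a Riemannian submersion. The map $Q\to\bar C$ is proper and does not increase distances, so $Q$ is complete.

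By (B), $Q$ is a quotient of the universal cover of $X$. The deck group of that cover is generated by the time $2\pi$ map of the lifted flow $x\mapsto e^{\ii\theta}x$. On $Q$ this flow is $\omega^6\mapsto e^{6\ii\theta}\omega^6$, so the deck group acts trivially. Hence $Q=X/\Gamma$ for a discrete unitary group $\Gamma$, and dividing by the flow gives $\bar C=\CH^9/\Gamma$. Restoring the scale, differentials of arbitrary area correspond to $\Gamma$--orbits of positive vectors.

Arrange that $X\to Q$ locally inverts one period chart. Every collision is a limit of collisions of a single pair, where the cone angle is $2\pi/3$. So the collisions lift into the locally finite union of the complex hyperplanes fixed by nontrivial elements of $\Gamma$, and do not disconnect $X$. By continuation, every local inverse off the collisions differs from a period chart by changes of star and branch. Thus $\Gamma$ preserves $L$, and a differential corresponds to an orbit in $L$ exactly when some primitive $F$ takes all the cone points into $\Eis$. This remains true at a collision, since there $y+\xi$ tends to $v$, the period vector of the merged configuration.

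For such an $F$, the monodromy preserves the unit equilateral triangulation of the plane with vertex set $\Eis$. That triangulation pulls back to the sphere, with $6-m$ triangles at a cluster of size $m$ and six at every other vertex. Conversely, given a triangulation with at most six triangles at each vertex, map each triangle by $F$ to the one with vertices $0,1,e^{\pi\ii/3}$, preserving orientation. The differentials $(dF)^6$ fit together, with no zeros and with poles of order at most $5$ and total order $12$. These constructions are mutually inverse. Finally, multiply the form by $4/\sqrt3$, so that it counts triangles.
\end{proof}

\end{document}
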